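# A short proof of the Kim–Morifuji theorem from one dihedral representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Morifuji proved that the nonabelian $SL(2,\mathbb C)$-character variety of a nonfibered 2-bridge knot has a curve component with only finitely many monic characters, and they proved a companion result on the genus. We give an elementary proof, consisting of a three-term recursion and the inequality $\sin x>\sin\theta$ for $0<\theta<x<\pi-\theta$. It also shows that one explicit binary dihedral representation detects both the fibering and the genus of every 2-bridge knot.

## 1. Introduction

Let $K\subset S^3$ be a 2-bridge knot with group $G$. Let $X^{\rm nab}(K)$ be the set of characters of nonabelian representations $\rho\colon G\to SL(2,\mathbb C)$, and let $\Delta_{K,\rho}(t)$ be Wada's twisted Alexander polynomial. We call $\rho$ and its character *monic* if $\Delta_{K,\rho}$ has leading coefficient $1$. The *degree* of a Laurent polynomial is its highest exponent minus its lowest.

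**Theorem A** (Kim–Morifuji [KM, Theorems 4.1–4.3]). *Let $K$ be a 2-bridge knot of genus $g$. There is an irreducible curve component $C$ of $X^{\rm nab}(K)$ such that:*

*(a) if $K$ is not fibered, then $C$ contains only finitely many monic characters;*

*(b) the twisted Alexander polynomial has degree $4g-2$ at all but finitely many characters of $C$.*

*Moreover:*

*(c) $K$ is fibered if and only if every nonabelian representation is monic.*

### Previous work

The simplest proof I know is the original one, which Dunfield, Friedl and Jackson restate in [DFJ, §7]. It specializes to a reducible character and rests on six results:

1. the Burde–de Rham theorem on the existence of reducible nonabelian representations;
2. the Kitano–Morifuji formula for $\Delta_{K,\rho}$ at such a representation;
3. the Friedl–Kim bound $\deg\Delta_{K,\rho}\le 4g-2$;
4. the Crowell–Murasugi theorem on the genus of alternating knots;
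5. Murasugi's fibering criterion for alternating knots;
6. for (c), the Goda–Kitano–Morifuji theorem that fibered knots have monic twisted polynomials.

The extensions to other knots in [KKM] also use reducible characters. The recent paper [KM2] bounds the number of monic characters on a curve that is already known to contain a nonmonic one.

Two earlier ideas are close to ours. Aso [A, Theorem 3] found a product formula for the extreme coefficients of $\Delta_{K,\rho}$, by a block matrix computation of several pages. The formula alone does not give Theorem A, because the product can equal $0$ or $1$ for a nonfibered knot. Also, Kim and Morifuji [KM, §4] used dihedral representations for some supplementary results, following Hirasawa and Murasugi. Those results need congruence conditions on the leading coefficient of the Alexander polynomial $\Delta_K$.

### What is new

The proof below uses none of the results 1–6, and its part (a) does not involve $\Delta_K$ at all. It has two ingredients.

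First, we follow the loops around the twist regions of $K$ in place of the meridians. This gives a single three-term recursion, from which Aso's formula follows in a few lines.

Second, we find a representation at which every factor of the formula is real and at least $1$. This gives the following sharpening, which to my knowledge is new.

**Theorem B.** *Let $K$ be a 2-bridge knot of genus $g$, let $\alpha=|\Delta_K(-1)|$, and let $\mu,b$ be the generating meridians of Section 2. The assignment*

$$
\mu\mapsto J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\mu^{-1}b\mapsto Z=\begin{pmatrix}e^{2\pi i/\alpha}&0\\0&e^{-2\pi i/\alpha}\end{pmatrix}
\tag{1}
$$

*defines an irreducible representation $\rho_*$ of $G$. The polynomial $\Delta_{K,\rho_*}$ has degree $4g-2$. Its leading coefficient is $1$ if $K$ is fibered, and is a real number greater than $1$ otherwise. Any component of $X^{\rm nab}(K)$ through the character of $\rho_*$ serves as $C$ in Theorem A.*

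## 2. Standard background

**Normal form** ([BZ, Chapter 12], [HT]). Every 2-bridge knot has an even Conway normal form. This is a 4-plat with twist boxes numbered $k=1,\dots,2n$ from top to bottom, where $n\ge1$. Box $k$ contains $a_k\ne0$ full twists, on strands 2, 3 if $k$ is odd and on strands 1, 2 if $k$ is even. The top caps join strands 1–2 and 3–4, and the bottom caps join 2–3 and 1–4. Let $b$ and $\mu$ be the oriented meridians of the top caps. For $n=1$ the picture is:

```
    b       μ
  .---.   .---.
  |   |   |   |
  |  [ a_1 ]  |
  |   |   |   |
 [ a_2 ]  |   |
  |   |   |   |
  |   '---'   |
  '-----------'
```

The knot bounds a genus $n$ surface, plumbed from $2n$ unknotted annuli with $\pm a_k$ full twists. If every $|a_k|=1$, this is a plumbing of Hopf bands, so $K$ is fibered [S].

**The character variety** ([R], [MPV, Proposition 2.2]). The set $X^{\rm nab}(K)$ is a plane algebraic curve, possibly reducible. For each $\gamma\in G$, the function $\chi\mapsto\chi(\gamma)$ is regular on it.

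**The twisted polynomial** ([W], [DFJ, §2]). Suppose $G=\langle\mu,b\mid r\rangle$, and write $\partial$ for the Fox derivative $\partial/\partial b$. For a word $w$ of exponent sum $h$, put $\Phi(w)=t^h\rho(w)$, and extend linearly. Up to a power of $t$,

$$
\Delta_{K,\rho}(t)=\frac{\det\Phi(\partial r)}{t^2-\operatorname{tr}\rho(\mu)\,t+1}.
\tag{2}
$$

So $\Delta_{K,\rho}$ has the same leading coefficient as the numerator, and its degree is smaller by $2$. For the trivial one-dimensional representation, $\Phi(\partial r)$ is $\Delta_K(t)$ up to a factor $\pm t^j$.

**The classical polynomial** ([BZ, Chapter 8]). We have $\deg\Delta_K\le 2g$, and $\Delta_K$ has leading coefficient $\pm1$ if $K$ is fibered. These two facts are not needed for Theorem A(a).

## 3. Three lemmas

Put $e_k=(-1)^{k+1}$. In the free group on $\mu,b$, define $x_0=1$, $x_1=\mu^{-1}b$, and

$$
x_{k+1}=\mu^{e_k}x_k^{a_k}\mu^{-e_k}\cdot x_{k-1}\cdot x_k^{-a_k}\qquad(1\le k\le 2n).
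\tag{3}
$$

Every $x_k$ has exponent sum $0$.

**Lemma 1.** $G=\langle\mu,b\mid x_{2n+1}\rangle$.

*Proof.* Read the Wirtinger presentation from the top down. At a level between boxes, let $m_1,m_2,m_3,\mu$ be the meridians of the four strands, written as words in $\mu,b$. The strands alternate in direction, so $m_1m_2^{-1}m_3=\mu$. The loops around strands 1, 2 and around strands 2, 3 are

$$
u=m_1m_2^{-1}=\mu m_3^{-1},\qquad v=m_3^{-1}m_2=\mu^{-1}m_1 .
$$

At the top, $(u,v)=(x_0,x_1)$.

A box with $a$ full twists conjugates the meridians of its two strands by the $a$-th power of the loop around them. This fixes our sign convention for $a$. Therefore:

- An odd box fixes $v$ and replaces $m_3$ by $v^am_3v^{-a}$. So it replaces $u$ by $\mu v^a\mu^{-1}\,u\,v^{-a}$.
- An even box fixes $u$ and replaces $m_1$ by $u^am_1u^{-a}$. So it replaces $v$ by $\mu^{-1}u^a\mu\,v\,u^{-a}$.

This is the recursion (3), so at the bottom $(u,v)=(x_{2n},x_{2n+1})$. The bottom caps impose $m_2=m_3$ and $m_1=\mu$. Each of these says $v=1$. ∎

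For $a>0$ put $s_a(x)=1+x+\dots+x^{a-1}$, and for $a<0$ put $s_a(x)=-x^as_{|a|}(x)$. Then $\partial(x^a)=s_a(x)\,\partial x$ for every word $x$.

Given $\rho\colon G\to SL(2,\mathbb C)$ with character $\chi$, let $z_k^{\pm1}$ be the eigenvalues of $X_k=\rho(x_k)$, and put $S_k=s_{a_k}(X_k)$. Define

$$
\psi(\chi)=\prod_{k=1}^{2n}\det S_k=\prod_{k=1}^{2n}s_{|a_k|}(z_k)\,s_{|a_k|}(z_k^{-1}).
\tag{4}
$$

The $k$-th factor is symmetric in $z_k$ and $z_k^{-1}$, so it is a polynomial in $z_k+z_k^{-1}=\chi(x_k)$. Hence $\psi$ is a regular function on $X^{\rm nab}(K)$.

**Lemma 2** (Aso's formula). *If $\psi(\chi)\ne0$, then $\Delta_{K,\rho}$ has degree $4n-2$ and leading coefficient $\psi(\chi)$.*

*Proof.* Put $M=\rho(\mu)$ and $D_k=\Phi(\partial x_k)$, so that $D_0=0$ and $D_1=t^{-1}M^{-1}$. Differentiate (3), using $\partial\mu=0$ and $\partial(x^{-a})=-x^{-a}\partial(x^a)$. This gives

$$
D_{k+1}=\bigl(t^{e_k}M^{e_k}-X_{k+1}\bigr)S_kD_k+M^{e_k}X_k^{a_k}M^{-e_k}D_{k-1}.
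\tag{5}
$$

The matrices $M$, $X_k$ and $S_k$ do not involve $t$. By induction, the exponents of $t$ in $D_1,D_2,D_3,D_4,\dots,D_{2n+1}$ lie in the intervals

$$
[-1,-1],\quad[-1,0],\quad[-2,0],\quad[-2,1],\quad\dots,\quad[-n-1,\,n-1].
$$

Call the coefficients of $D_k$ at the two ends of its interval its *end coefficients*.

The intervals grow alternately to the right and to the left, so the term $D_{k-1}$ in (5) reaches neither end of the interval of $D_{k+1}$. Each end coefficient of $D_{k+1}$ is therefore the corresponding one of $D_k$, multiplied on the left by $M^{e_k}S_k$ or by $-X_{k+1}S_k$.

Both multipliers have determinant $\det S_k$. So both end coefficients of $D_{2n+1}$ have determinant $\psi(\chi)$, and

$$
\det D_{2n+1}=\psi(\chi)\,t^{2n-2}+\dots+\psi(\chi)\,t^{-2n-2}.
$$

Now apply (2). ∎

Define integers by

$$
p_0=0,\qquad p_1=1,\qquad p_{k+1}=p_{k-1}-2a_kp_k .
\tag{6}
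$$

For now put $\alpha=|p_{2n+1}|$. We check in Section 4 that this equals $|\Delta_K(-1)|$.

**Lemma 3.** *The assignment (1) defines an irreducible representation $\rho_*$ of $G$. At its character $\chi_*$, the $k$-th factor of (4) equals $1$ if $|a_k|=1$, and is real and greater than $1$ if $|a_k|\ge2$.*

*Proof.* Starting from $|p_0|<|p_1|$, induction on (6) gives

$$
|p_{k+1}|>(2|a_k|-1)\,|p_k|\ge|p_k|\qquad(1\le k\le 2n).
\tag{7}
$$

In particular $\alpha\ge3$.

Conjugation by $J^{\pm1}$ inverts $Z$. Comparing (3) with (6), we see that (1) sends $x_k$ to $Z^{p_k}$. The relator goes to $Z^{\pm\alpha}=I$, so $\rho_*$ is a representation of $G$. It is irreducible because $Z$ has exactly two eigenlines and $J$ exchanges them.

Fix $k$, and put $a=|a_k|$ and $\theta=\pi|p_k|/\alpha\in(0,\pi)$. The eigenvalues of $Z^{p_k}$ are $e^{\pm2i\theta}$, so the $k$-th factor of (4) is

$$
\bigl|s_a(e^{2i\theta})\bigr|^2=\left(\frac{\sin a\theta}{\sin\theta}\right)^2 .
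$$

This is $1$ if $a=1$. If $a\ge2$, then (7) gives

$$
\alpha\ge|p_{k+1}|>(2a-1)|p_k|\ge(a+1)|p_k|.
$$

Thus $\theta<a\theta<\pi-\theta$, and so $\sin a\theta>\sin\theta>0$. ∎

## 4. Proofs of the theorems

Let $C$ be any irreducible component of $X^{\rm nab}(K)$ containing $\chi_*$. It is a curve, so a regular function on $C$ that is nonzero at $\chi_*$ has only finitely many zeros.

**Theorem A(a).** If $K$ is not fibered, then some $|a_k|\ge2$, so $\psi(\chi_*)>1$ by Lemma 3. Hence $\psi(\psi-1)$ has finitely many zeros on $C$. By Lemma 2, every monic character of $C$ is among them. ∎

For the remaining statements, apply the recursion (5) to the trivial one-dimensional representation. Then $M=X_k=1$, $S_k=a_k$, and $D_{2n+1}=\pm t^j\Delta_K(t)$. The rule for end coefficients in the proof of Lemma 2 shows that $\Delta_K$ has degree $2n$ and leading coefficient $\pm a_1\cdots a_{2n}$. With Section 2, this recovers the classical facts

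$$
g=n,\qquad K\text{ is fibered}\iff |a_k|=1\text{ for all }k.
\tag{8}
$$

At $t=-1$ this recursion becomes (6), with $D_k=-p_k$. Hence $\alpha=|\Delta_K(-1)|$.

**Theorem A(b).** By Lemma 3, $\psi(\chi_*)\ge1$, so $\psi$ has finitely many zeros on $C$. At every other point the degree is $4n-2=4g-2$, by Lemma 2 and (8). ∎

**Theorem A(c).** If $K$ is fibered, then $\psi\equiv1$ by (4) and (8), so every nonabelian representation is monic by Lemma 2. If $K$ is not fibered, then $\psi(\chi_*)>1$, so $\rho_*$ is not monic. ∎

**Theorem B.** By Lemmas 2 and 3, $\Delta_{K,\rho_*}$ has degree $4n-2$ and leading coefficient $\psi(\chi_*)\ge1$, with equality exactly when every $|a_k|=1$. Now use (8). The last assertion holds because $C$ was an arbitrary component through $\chi_*$. ∎

## 5. Comparison with the original component

**The proof also covers the components used in [KM].** These pass through a reducible character. Each $x_k$ lies in $[G,G]$, so at a reducible character every $z_k=1$, and (4) gives $\psi=(a_1\cdots a_{2n})^2$. The proofs of (a) and (b) apply unchanged with that character in place of $\chi_*$.

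**It reaches components that have no reducible character.** For the knot $7_4$ we have $(a_1,a_2)=(2,-2)$ and $(p_1,p_2,p_3)=(1,-4,-15)$, so

$$
\psi(\chi_*)=16\cos^2\frac{\pi}{15}\,\cos^2\frac{4\pi}{15}=\frac{7+3\sqrt5}{2}.
$$

By [KM, Examples 2.2 and 5.4], $X^{\rm nab}(7_4)$ has two components $\phi_1=0$ and $\phi_2=0$. The second has no reducible character, and is handled there by a separate computation with a parabolic representation.

At meridian trace $0$ one has $\phi_1=-(y+1)(y^2+y-1)$, where $y$ is the trace of the quotient of the two generating meridians. The roots are traces of elements of order $3$ or $5$. Under $\rho_*$ that quotient has order $15$, because it normally generates $[G,G]$, whose image is $\langle Z\rangle$. So $\chi_*$ lies on the second component, and Theorem B handles it directly.

## References

[A] A. Aso, *Twisted Alexander polynomials of tunnel number one Montesinos knots*, arXiv:2008.00875.

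[BZ] G. Burde and H. Zieschang, *Knots*, 2nd ed., de Gruyter, 2003.

[DFJ] N. Dunfield, S. Friedl and N. Jackson, *Twisted Alexander polynomials of hyperbolic knots*, Experiment. Math. 21 (2012), 329–352; arXiv:1108.3045.

[HT] A. Hatcher and W. Thurston, *Incompressible surfaces in 2-bridge knot complements*, Invent. Math. 79 (1985), 225–246.

[KKM] T. Kim, T. Kitayama and T. Morifuji, *Twisted Alexander polynomials on curves in character varieties of knot groups*, Internat. J. Math. 24 (2013); arXiv:1301.1447.

[KM] T. Kim and T. Morifuji, *Twisted Alexander polynomials and character varieties of 2-bridge knot groups*, Internat. J. Math. 23 (2012); arXiv:1006.4285. Numbering follows the preprint.

[KM2] T. Kim and T. Morifuji, *Quantitative finiteness of monic characters of knots*, arXiv:2609.36772.

[MPV] M. Macasieb, K. Petersen and R. van Luijk, *On character varieties of two-bridge knot groups*, Proc. London Math. Soc. 103 (2011), 473–507; arXiv:0902.2195.

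[R] R. Riley, *Nonabelian representations of 2-bridge knot groups*, Quart. J. Math. Oxford 35 (1984), 191–208.

[S] J. Stallings, *Constructions of fibred knots and links*, Proc. Sympos. Pure Math. 32, Part 2 (1978), 55–60.

[W] M. Wada, *Twisted Alexander polynomial for finitely presentable groups*, Topology 33 (1994), 241–256.
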